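\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{\textbf{Question}}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inn}{inn}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\title[Commensurability and tameness]{Commensurability and tameness for algebraic groups and groups of finite Morley rank}
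\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group abstractly commensurable with an algebraic group over an algebraically closed field of characteristic zero is shown to be NIP, and to be stable unless it interprets a real closed field. In positive characteristic we determine the algebraic groups all of whose commensurable groups are stable. We also determine, without assuming the Cherlin--Zilber conjecture, the connected groups of finite Morley rank all of whose finite-index subgroups are stable.
\end{abstract}

\maketitle

\section{Introduction}
Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. The subgroups and the isomorphism need not be definable, so the two groups may have very different theories. This leads to:

\begin{question}\label{Q}
Which stable groups are commensurable only with stable groups? When stability is lost, what else is lost with it?
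\end{question}

Abelian groups have this property, since abelian-by-finite groups are stable (essentially by \cite{BCM}). Thomas observed that $\mathrm{SL}_2(\mathbb{C})$ does not: its extension by complex conjugation is unstable \cite[Example 3.2]{Baldwin}. Recently Halevi and Shelah \cite{HS} used Mekler's construction to build an $\omega$-stable group whose finite extensions, and also whose finite-index subgroups, interpret all countable structures in finite languages. Thus there is no general transfer theorem.

We answer Question \ref{Q} for algebraic groups. In characteristic zero NIP always survives, and the phenomenon found by Thomas is the only obstruction to stability. In positive characteristic either stability survives or even NIP is lost.

\begin{theorem}[Propositions \ref{P:up}, \ref{P:shear} and \ref{P:down}]\label{T:alg}
Let $G$ be a connected algebraic group over an algebraically closed field $K$.
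\begin{enumerate}
\item If $K$ has characteristic $0$, then every group commensurable with $G$ is NIP, and it is either stable or interprets a real closed field.
\item If $K$ has characteristic $p>0$, the following are equivalent.
\begin{enumerate}
\item Every group commensurable with $G$ is stable.
\item Every group commensurable with $G$ is NIP.
\item Either $\Ga$ is not a quotient of $G$, or $\Ga$ is not a quotient of $G/Z(G)$ and $Z(G)\cap G'$ is finite.
\end{enumerate}
\end{enumerate}
\end{theorem}

For subgroups we obtain an answer in all connected groups of finite Morley rank. Write $R(G)$ for the intersection of all finite-index subgroups of $G$, definable or not.

\begin{theorem}[Proposition \ref{P:down}]\label{T:fmr}
For a connected group $G$ of finite Morley rank, the following are equivalent.
\begin{enumerate}
\item Every finite-index subgroup of $G$ has finite Morley rank.
\item Every finite-index subgroup of $G$ is NIP.
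\item $G=R(G)A$ for some central subgroup $A$ with $R(G)\cap A$ finite.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By Theorem \ref{T:fmr}, every connected non-abelian nilpotent group of finite exponent and finite Morley rank has a finite-index subgroup with the independence property. This includes Baudisch's group \cite{Baudisch}, which interprets no infinite field.
\item The two directions are different. In characteristic $p$, let $\Gm$ act on the Heisenberg group $N$ with weights $1,-1,0$, and put $G=(N\rtimes\Gm)\times\Ga$. All finite-index subgroups of $G$ have finite Morley rank. However, by Proposition \ref{P:shear}, its extensions of degree $p$ interpret all countable structures in finite languages.
\item We do not settle Question \ref{Q} for finitely generated groups, or for finite extensions of arbitrary groups of finite Morley rank.
\end{enumerate}
\end{remark}

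The positive results control abstract automorphisms through interpretable fields. This idea comes from Poizat's model-theoretic proof \cite{PoizatBT} of the Borel--Tits theorem for simple groups \cite{BT}. Here it is combined with two averaging arguments, which deal with the center and the unipotent radical. As in \cite{HS}, wild extensions come from automorphisms and wild subgroups come from characters. The main difficulty in Theorem \ref{T:fmr} is that there may be no field, and that the subgroup need not see all of the ambient structure.

Definability is with parameters. Groups are considered in the pure group language, except that the ambient group in Theorem \ref{T:fmr} may carry more structure. A set is \emph{internal} to a family of sets if it is a definable image of a definable subset of a finite product of them. We write $x^a=a^{-1}xa$ and $[x,a]=x^{-1}x^a$.

\section{Finite Residuals and Fields}
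We collect the standard results that will be used; see \cite{BN,Pillay,PoizatSG}, and \cite{HP,Ziegler,BMW} for the last two items below.

\begin{fact}\label{F:fmr}
The following hold in a group of finite Morley rank.
\begin{enumerate}
\item (Zilber) A family of indecomposable definable sets containing $1$ generates a definable connected subgroup, which is a finite product of members of the family and their inverses. This applies to the sets $\{[x,y]:x\in X\}$ for a definable connected subgroup $X$.
\item (Macintyre) A definable abelian group is the sum of a definable divisible subgroup, which has finite $n$-torsion for all $n$, and a subgroup of finite exponent.
\item (Zilber) Let an infinite abelian group $T$ act definably and faithfully on an abelian group $A$ whose proper definable invariant subgroups are finite. Then $A$ is the additive group of an interpretable field $L$, and $T$ embeds definably in $L^\times$.
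\item Infinite interpretable division rings are algebraically closed fields.
\item If the generic type of a connected group is non-orthogonal to a definable set $X$, then the group has an infinite definable quotient internal to $X$.
\item A connected one-based group is abelian, and it has no infinite definable family of connected subgroups.
\item If $g,h,gh$ are pairwise independent over a model $M$, then $\tp(gh/M)$ is generic in an $M$-definable coset of a connected definable subgroup.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:res}
Let $G$ be a connected group of finite Morley rank and $H\le G$ a subgroup of finite index.
\begin{enumerate}
\item $[X,H]=[X,G]$ for every definable connected normal subgroup $X$. Moreover $G'\le H$.
\item $R(G)/G'$ is the maximal divisible subgroup of $G/G'$. So $R(G)$ is definable and connected, and $G/R(G)$ is abelian of finite exponent.
\end{enumerate}
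\end{lemma}
\begin{proof}
We may assume that $H$ is normal. Then $[X,H]$ is definable and normal. The centralizer of $X$ modulo $[X,H]$ is definable and contains $H$, so it is $G$. Taking $X=G$ gives $G'=[G,H]\le H$. Part (2) follows from Fact \ref{F:fmr}(2), since abelian groups of finite exponent are residually finite.
\end{proof}

\begin{lemma}\label{L:asm}
Let $A$ be an infinite connected group of finite Morley rank. Suppose that some group of definable automorphisms of $A$ leaves no infinite proper definable subgroup invariant. Then $A$ is internal to a strongly minimal set $Y$. Over the base model, every element of a set internal to $A$ is interalgebraic with a tuple from $Y$.
\end{lemma}
\begin{proof}
Choose an indecomposable strongly minimal $Y\subseteq A$ containing $1$, and apply Fact \ref{F:fmr}(1) to its images under the automorphisms. The last assertion is weak elimination of imaginaries for $Y$ over a model.
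\end{proof}

\begin{fact}\label{F:acf}\cite{PoizatBT,PoizatSG}
An infinite field interpretable in an algebraically closed field $K$ is definably isomorphic to $K$. Hence, in any structure interpretable in $K$, an infinite interpretable field $L$ carries only its pure field structure. Its definable automorphisms are the powers of Frobenius (only the identity in characteristic $0$). A group internal to $L$ is definably isomorphic to an algebraic group over $L$.
\end{fact}

\begin{fact}\label{F:nip}
\begin{enumerate}
\item \cite{BS} In an NIP structure, the intersection of a uniformly definable family of subgroups of bounded finite index has finite index.
\item Let $M$ be stable, $X$ a definable set, and $M'$ an expansion of $M$ by relations on $X$. If $X$, with its induced structure and the new relations, is NIP (respectively, stable), then so is $M'$.
\end{enumerate}
\end{fact}
The NIP case of (2) is \cite[Proposition 2.5]{JS}. The stable case follows by counting types. Indeed, for a tuple $a$ and a model $N$, choose a countable tuple $e$ from $X$ such that $\tp_M(a/Ne)$ implies $\tp_M(a/NX)$. Then $\tp_{M'}(a/N)$ is determined by $\tp_M(ae/N)$ and the type of $e$ over $X(N)$ in the expanded structure on $X$.

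\begin{fact}\label{F:alg}\cite{Borel,Rosenlicht}
Let $G$ be a connected algebraic group, $Z=Z(G)$ and $D=G'$.
\begin{enumerate}
\item $G$ is the product of $Z$ and its largest connected linear subgroup. The groups $D$ and $G/Z$ are linear, and $G/Z$ has no non-trivial central torus.
\item The radical of $D$ is unipotent. So $Z\cap D$ is the product of a vector group and a finite group in characteristic $0$, and it has finite exponent in characteristic $p$.
\item In characteristic $0$, $G/D$ is divisible. In characteristic $p$, it is divisible if and only if $\Ga$ is not a quotient of $G$. For linear $G$ this means that $G$ is generated by tori.
\end{enumerate}
\end{fact}

\section{Going Up}
In this section $G$ is a connected algebraic group over $K$, and
\[Z=Z(G),\qquad D=G',\qquad W=G/ZD.\]
Call $G$ \emph{admissible} if $K$ has characteristic $0$ or condition (c) of Theorem \ref{T:alg} holds. In that case $W$ is divisible.

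Let $E$ be commensurable with $G$. Passing to a normal core, we may assume that some finite-index subgroup $H$ of $G$ is a normal subgroup of finite index in $E$. Put $Q=E/H$. We first split off the part of the center which is not tied to commutators.

\begin{definition}
A connected linear algebraic group $\Gamma$ is \emph{tight} if $\Gamma/\Gamma'$ is divisible and $Z(\Gamma)^\circ\le\Gamma'$.
\end{definition}
By Fact \ref{F:alg}(2), a tight group has no non-trivial central torus.

\begin{lemma}\label{L:split}
If $G$ is admissible, then $H=H_1A$ for normal subgroups $H_1,A$ of $E$ such that $A$ is central in $H$, $H_1\cap A$ is finite, $H_1'=D$, and $H_1$ is abstractly isomorphic to a tight group.
\end{lemma}
\begin{proof}
By Lemma \ref{L:res}, $D\le H$, and $HZ=G$ because $W$ is divisible. Thus $H'=D$ and $Z(H)=Z\cap H$. So $Q$ acts on the abelian groups $Z(H)$, $H/D$ and $W=H/Z(H)D$, which we write additively.

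Let $\pi:G/D\to W$ be the projection. The linear part of $G/D$ maps onto $W$, and $W$ is a torus in characteristic $p$. Hence there is an algebraic homomorphism $s_0:W\to G/D$ such that $\pi s_0$ is multiplication by a positive integer. Its image is divisible, so it lies in $H/D$. Put
\[s=\sum_{q\in Q}qs_0q^{-1},\qquad s_1=|Q|s_0.\]
Then $s$ is $Q$-equivariant, $s_1$ is algebraic, and $\pi s=\pi s_1$ is multiplication by some $n\ge1$. So $s-s_1$ takes values in $ZD/D\cong Z/(Z\cap D)$. By Fact \ref{F:alg}(2), $\Ext(W,Z\cap D)$ has finite exponent. After multiplying $s$, $s_1$ and $n$ by an integer, $s-s_1$ therefore lifts to a homomorphism $\zeta:W\to Z$.

Let $H_1$ be the preimage of $s(W)$ in $H$. It is normal in $E$, and $H_1Z=G$, so $H_1'=D$. Consider the connected linear algebraic group
\[G_1=\{(g,w)\in G\times W:gD=s_1(w)\}.\]
The homomorphism $(g,w)\mapsto g\zeta(w)$ maps $G_1$ onto $H_1$. On its kernel $nw=0$ and $g=\zeta(w)^{-1}$, so the kernel is finite. Thus $H_1$ is isomorphic to a connected linear algebraic group. This group is tight: $s(W)$ is divisible, and $Z\cap D$ has finite index in $Z(H_1)=Z\cap H_1$, since $\pi$ is finite-to-one on $s(W)$.

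It remains to find an $E$-invariant $A\le Z(H)$ with $H=H_1A$ and $A\cap D$ finite. If $Z\cap D$ is finite, take $A=Z(H)$. Otherwise $G/D$ is divisible and $H=G$. In characteristic $0$, the group $C=(Z\cap D)^\circ$ is $Q$-invariant and uniquely divisible. Average a projection $Z\to C$ over $Q$ and let $A$ be its kernel. In characteristic $p$, let $A$ be the maximal divisible subgroup of $Z$. Then $A\cap D$ is finite by Facts \ref{F:fmr}(2) and \ref{F:alg}(2). The quotient $G/H_1A$ is divisible and of finite exponent, hence trivial.
\end{proof}

The subgroup $H_1$ need not be definable in $G$. The next lemma compensates for this.

\begin{lemma}\label{L:nonew}
In characteristic $0$, every subset $X\subseteq D^k$ definable in the group $H_1$ is definable in the group $G$.
\end{lemma}
\begin{proof}
Take a sufficiently saturated elementary extension $(G^*,H_1^*,s)$ of $(G,H_1,s)$ whose group reduct is sufficiently homogeneous. It suffices to show that every automorphism $\alpha$ of the group $G^*$ fixing $G$ pointwise preserves $X^*$.

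Put $s'=\alpha s\alpha^{-1}$. Then $s-s'$ takes values in $Z^*/(Z^*\cap D^*)$ and vanishes on $W$. The quotient $W^*/W$ is a $\mathbb{Q}$-vector space, and $Z^*\cap D^*$ is the sum of a divisible group and a finite group. So $s-s'$ lifts to a homomorphism $\xi:W^*/W\to Z^*$. The map
\[\beta(g)=g\,\xi\bigl(\tfrac1n\pi(gD^*)\bigr)\]
is an automorphism of $G^*$ fixing $G$ and $D^*$ pointwise, and $\beta s'=s$. Hence $\beta\alpha$ preserves $H_1^*$ and fixes $H_1$ pointwise, so it preserves $X^*$. As $\beta$ is the identity on $D^*$, so does $\alpha$.
\end{proof}

We next look for fields in a connected linear algebraic group $\Gamma$, viewed as a pure group. A \emph{derived field} is an infinite field interpretable in $\Gamma$ whose universe is a quotient of a subset of $\Gamma'$. Let $U$ be the unipotent radical of $\Gamma$ in characteristic $0$, and \emph{put $U=1$ in characteristic $p$}.

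\begin{lemma}\label{L:top}
Suppose that $\Gamma/\Gamma'$ is divisible and $\Gamma$ has no non-trivial central torus. Then $U$ is definable and characteristic, and $\Gamma/U$ is internal to derived fields.
\end{lemma}
\begin{proof}
In characteristic $0$ the Fitting subgroup of $\Gamma$ is definable and has identity component $U$. So $U$ is its set of $m$-th powers for a suitable $m$.

Let $B$ be a Borel subgroup and $T\le B$ a maximal torus. As $B$ is a maximal solvable subgroup, it equals its definable hull. Choose a series of $B'$ by definable normal subgroups of $B$ whose factors are finite or $B$-minimal, and let $A_j$ be the infinite factors. The connected nilpotent group $B'$ centralizes each $A_j$. By Fact \ref{F:fmr}(3), each $B/C_B(A_j)$ is trivial or embeds definably in the multiplicative group of a derived field. So $B/B_0$ is internal to derived fields, where $B_0=\bigcap_jC_B(A_j)$.

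By Fact \ref{F:acf} these multiplicative groups are isomorphic to $\Gm$, so $B_0$ contains the unipotent radical of $B$. A subtorus of $B_0$ centralizes $B/B'$ and all the factors of the series. It therefore lies in $C_\Gamma(B)=Z(\Gamma)$ and is trivial. Thus the image $\bar T$ of $T$ in $\Gamma/U$ maps onto $B/B_0$ with finite kernel.

The group $\bar T$ is definable. It is its own centralizer in characteristic $0$, and it is the set of $p^N$-th powers in its centralizer, for large $N$, in characteristic $p$. A suitable power map now makes $\bar T$ a definable image of $B/B_0$. Finally, the conjugates of $\bar T$ generate $\Gamma/U$, so $\Gamma/U$ is a product of finitely many of them.
\end{proof}

\begin{lemma}\label{L:series}
If $\Gamma$ is tight, there is a central series $1=U_0\le\dots\le U_k=U$ of definable characteristic subgroups of $\Gamma$ whose factors are internal to derived fields.
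\end{lemma}
\begin{proof}
We may assume characteristic $0$. The group $U$ is interdefinable with its Lie ring $\fu$, by the Baker--Campbell--Hausdorff formula and its inverse. Definable additive subgroups of $\fu$ are $K$-subspaces, so the Jordan--H\"older theorem holds for them. Call a definable additive section \emph{good} if its composition factors are internal to derived fields. We show that $\fu$ is good.

The bracket embeds $\fu/Z(\fu)$ in $\Hom(\fu,\fu')$. Choose definable composition series $(X_i)$ of $\fu$ and $(Y_j)$ of $\fu'$. The conditions $\varphi(X_{i-1})=0$ and $\varphi(X_i)\subseteq Y_j$ define a series of $\fu/Z(\fu)$. Each of its factors $P$ is a definable group of homomorphisms from some $X_i/X_{i-1}$ to some $Y=Y_j/Y_{j-1}$.

Suppose $P\ne0$. Non-zero definable homomorphisms between these minimal groups are isomorphisms. So we may view $P$ as a subgroup of the division ring $\Delta$ of definable endomorphisms of $Y$. Evaluation at a non-zero point is injective on $\Delta$, and it maps $P$ onto $Y$ by minimality. Thus $P=\Delta\cong Y$ is a derived field by Fact \ref{F:fmr}(4). Hence $\fu/Z(\fu)$ is good. So is $\fu'$, which is a homomorphic image of a finite power of it.

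Both $\fu/\fu'$ and $Z(\fu)$ are modules for $\Gamma/U$. For such a module $V$, the subgroup $[V,\Gamma]$ is internal to $\Gamma/U$ by Fact \ref{F:fmr}(1), and so it is good by Lemma \ref{L:top}. It follows that the Lie ring of $[U,\Gamma]$ is good. By the Levi decomposition $[U,\Gamma]=U\cap\Gamma'$, and by tightness this group contains $Z(\Gamma)^\circ$. Complete reducibility gives $Z(U)=Z(\Gamma)^\circ\times[Z(U),\Gamma]$. So $Z(\fu)$ is good, and therefore $\fu$ is good.

Now let $U_{i+1}/U_i$ be the largest definable subgroup of $Z(U/U_i)$ that is internal to derived fields. It is non-trivial unless $U_i=U$, and it is invariant under all automorphisms of $\Gamma$.
\end{proof}

Assume that $G$ is admissible, and apply this to $\Gamma=H_1$. Let $\cB$ be the disjoint union of $\Gamma/U$ and the groups $U_{i+1}/U_i$. Choose representatives of $Q$ in $E$, and let $\sigma_t$, for $t\in Q$, be the automorphisms of $\Gamma$ that they induce. Then
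\begin{equation}\label{E:rel}
\sigma_r\sigma_t=\inn(g_{r,t})\,\sigma_{rt}\qquad\text{for some }g_{r,t}\in\Gamma.
\end{equation}
Let $\Sigma$ be the image of $E$ in $\Aut(\Gamma)$. If $\sigma\in\Sigma$ and $L$ is a derived field, then $\sigma L$ is also a derived field. We say that $E$ \emph{induces a conjugation} if, for some $\sigma$ and $L$, the composite of $\sigma:L\to\sigma L$ with a definable isomorphism $\sigma L\to L$ has order $2$. By the Artin--Schreier theorem this can happen only in characteristic $0$, and the fixed field is then real closed.

\begin{lemma}\label{L:base}
The expansion $M$ of $\Gamma$ by the maps $\sigma_t|_\cB$ is NIP. It is stable unless $E$ induces a conjugation.
\end{lemma}
\begin{proof}
The inner automorphisms are definable and have finite index in $\Sigma$. So $\cB$ is internal to derived fields $L_1,\dots,L_m$ that represent a finite $\Sigma$-invariant set of distinct definable isomorphism classes.

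These fields are pairwise orthogonal. Indeed, if $L_j$ is non-orthogonal to $L_i$, then the simple group $\mathrm{PSL}_2(L_j)$ is internal to $L_i$ by Fact \ref{F:fmr}(5). Hence so is $L_j$, and $i=j$ by Fact \ref{F:acf}. The structure induced on $\bigsqcup L_i$ is therefore a disjoint union of pure fields.

For $\sigma\in\Sigma$, compose $\sigma:L_i\to\sigma L_i$ with a definable isomorphism onto some $L_j$, and call the result $\tau_{\sigma,i}$. Modulo powers of Frobenius, these maps are well defined and compatible with composition, and they are trivial for inner $\sigma$. So the stabilizer in $\Sigma$ of the class of $L_i$ has finite image in $\Aut(L_i)/\langle\mathrm{Frob}\rangle$.

In characteristic $0$ this image has order at most $2$, by Artin--Schreier. In characteristic $p$ it is trivial. To see this, suppose $\tau^a=\mathrm{Frob}^b$ with $a\ge 1$. Restricting to $\overline{\mathbb{F}}_p$ shows that $a\mid b$. Then $\tau\,\mathrm{Frob}^{-b/a}$ has finite order, so it is the identity.

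Identify the fields in each $\Sigma$-orbit with one of them, using one map $\tau_{\sigma,i}$ for each of the others. Every $\tau_{\sigma,i}$ then becomes a power of Frobenius or a fixed conjugation. So $\bigsqcup L_i$ with these maps is interpretable in a disjoint union of algebraically closed and real closed fields. No real closed field is needed unless $E$ induces a conjugation. By Fact \ref{F:nip}(2), the corresponding expansion of $\Gamma$ is NIP, and it is stable when there is no conjugation.

This expansion defines $\sigma|_\cB$. Indeed, let $h$ be a definable surjection onto a part of $\cB$ from a subset of a product of the $L_i$. Then $\sigma(h(y))=h^\sigma(\sigma y)$, where $h^\sigma$ is definable in $\Gamma$, and $\sigma y$ is computed from the $\tau_{\sigma,i}$ and definable isomorphisms.
\end{proof}

In characteristic $p$ we have $\cB=\Gamma$, so this describes the whole action. In characteristic $0$ the action on $\cB$ does not determine the action on $\Gamma$, but it does so up to conjugacy. This is the content of the following lemma.

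\begin{lemma}\label{L:lift}
The structure $(\Gamma,\cdot,(\sigma_t)_{t\in Q})$ is NIP. It is stable unless $E$ induces a conjugation.
\end{lemma}
\begin{proof}
Assume characteristic $0$, and name the subgroups $U_i$ and the elements $g_{r,t}$. Work in a sufficiently saturated elementary extension $\Gamma^*$ whose reduct to the language of $M$ is sufficiently homogeneous. Let $w$ range over the words in the $\sigma_t^{\pm1}$. Let $a,a'$ be finite tuples, both beginning with the $g_{r,t}$.

We claim that if $(w(a))_w$ and $(w(a'))_w$ have the same type in the language of $M$, then $a$ and $a'$ have the same type. Granting this, compactness shows that each formula is equivalent to a formula of $M$ applied to unary terms and constants. Such formulas inherit NIP or stability from $M$, and Lemma \ref{L:base} finishes the proof.

Take an automorphism $F$ of the $M$-reduct with $F(w(a))=w(a')$ for all $w$, and put $\sigma'_t=F\sigma_tF^{-1}$. Let $\Omega$ be the set of entries of the tuples $w(a')$. The maps $\sigma'_t$ satisfy \eqref{E:rel} and agree with $\sigma_t$ on $\cB^*\cup\Omega$.

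Let $\cN$ be the group of automorphisms of the group $\Gamma^*$ that preserve the $U_i^*$ and are trivial on $\cB^*\cup\Omega$. It is normalized by the $\sigma_t$ and centralized by the $\inn(g_{r,t})$. So $Q$ acts on $\cN$, and by \eqref{E:rel} the map $t\mapsto\sigma'_t\sigma_t^{-1}$ is a $1$-cocycle with values in $\cN$.

The group $\cN$ is nilpotent, because it stabilizes a finite normal series. We check that it is torsion-free and divisible. An element $\nu\in\cN$ acts unipotently on the rational Lie algebra $\fu^*$. For $g\in\Gamma^*$, put $u=g^{-1}\nu(g)\in U^*$. Then
\[\nu^m(g)=g\,P_g(m),\qquad P_g(m)=u\,\nu(u)\cdots\nu^{m-1}(u).\]
In the coordinates $\fu^*$, the Baker--Campbell--Hausdorff formula shows that $P_g$ is a polynomial in $m$. If $\nu$ has finite order, each $P_g$ is constant and $\nu=1$. The identities
\[P_{gh}(m)=P_g(m)^hP_h(m),\qquad P_g(m+m')=P_g(m)\,\nu^m(P_g(m'))\]
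are polynomial in $m,m'$, so they hold for rational values. They define automorphisms $\nu^m$ for $m\in\mathbb{Q}$. These lie in $\cN$: if $\nu$ fixes $g$, or fixes it modulo $U_i^*$, then the polynomial $P_g$ is trivial, or takes values in $U_i^*$.

The upper central factors of $\cN$ are therefore $\mathbb{Q}$-vector spaces, and by induction $H^1(Q,\cN)$ is trivial. So there is $\nu\in\cN$ with $\sigma'_t=\nu^{-1}\sigma_t\nu$ for all $t$. Then $\nu F$ commutes with all the $\sigma_t$ and sends $a$ to $a'$. This proves the claim.
\end{proof}

\begin{proposition}\label{P:up}
Let $G$ be admissible and $E$ commensurable with $G$. Then $E$ is NIP. Either $E$ is stable, or $K$ has characteristic $0$ and $E$ interprets a real closed field.
\end{proposition}
\begin{proof}
By Lemma \ref{L:split}, $H$ is a quotient of $H_1\times A$ by a finite subgroup. So $E$ is interpretable in the disjoint union of $(H_1,\cdot,(\sigma_t))$ and the $\mathbb{Z}[Q]$-module $A$. Modules are stable. By Lemma \ref{L:lift}, $E$ is NIP, and it is stable unless it induces a conjugation.

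Suppose that $E$ induces a conjugation on $L$ through $\sigma$. Then the characteristic is $0$ and $H=G$. Power maps on $G$ are dominant, so $G$ is the set of products of two $|Q|$-th powers in $E$, and it is definable in $E$. By Lemma \ref{L:nonew}, the fields $L$ and $\sigma L$ and the isomorphism between them are interpretable in $G$. The map $\sigma|_D$ is conjugation by an element of $E$. Hence $E$ interprets the real closed fixed field.
\end{proof}

We finish the section with the failure of admissibility that is caused by the center.

\begin{proposition}\label{P:shear}
Let $K$ have characteristic $p$. Suppose that $\Ga$ is a quotient of $G$ but not of $G/Z$, and that $Z\cap D$ is infinite. Then every countable structure in a finite language is interpretable in some $E\supseteq G$ with $[E:G]=p$.
\end{proposition}
\begin{proof}
Put $R=R(G)$. Then $G=ZR$, so $R'=D$ and $R/Z(R)=G/Z$. By Lemma \ref{L:top}, $G/Z$ is internal to fields interpretable in it. Since $D$ is boundedly generated by commutators, it is internal to the same fields in the group $R$. The $p$-torsion subgroup of $Z\cap D$ is infinite and definable in $R$. By Facts \ref{F:fmr}(5) and \ref{F:acf}, some definable subgroup $C$ of it has a definable surjective homomorphism $h:C\to L^+$, where $L$ is a field interpretable in $R$.

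Let $S_0\le L^+$ be a non-trivial countable subgroup, and choose a countable $S\le C$ with $h(S)=S_0$. There is an abstract surjection $f:G\to\Ga\to S$. It kills $D\supseteq S$, so $g\mapsto gf(g)$ is an automorphism of order $p$. Let $E=G\rtimes\langle t\rangle$ be the corresponding extension.

In $E$, the group $D=E'$ is boundedly generated by commutators. For large $N$, $R$ is the set of products $e^{p^N}d$ with $e\in E$ and $d\in D$. Moreover $S=\{[e,t]:e\in E\}$. Hence $E$ interprets $(L,+,\cdot,S_0)$.

By \cite[Theorem 5.5.1]{Hodges}, it remains to code a given graph on $\mathbb{N}$. Choose $x_0,x_1,\ldots\in L^\times$ satisfying no non-zero Laurent polynomial over $\mathbb{F}_p$ with all exponents in $[-2,2]$. This is possible because each step excludes only finitely many values. Let $S_0$ be spanned by the $x_i^{\pm1}$ and the products $x_ix_j$ for the edges $\{i,j\}$. Units in a Laurent polynomial ring are monomials, so
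\[\{u\in S_0\setminus\{0\}:u^{-1}\in S_0\}=\{cx_i^{\pm1}:c\in\mathbb{F}_p^\times,\ i\in\mathbb{N}\}.\]
Identify $u$ and $v$ when $uv$ or $u/v$ lies in $\mathbb{F}_p$. The classes correspond to the vertices. Two distinct classes are adjacent exactly when they have representatives whose product lies in $S_0$.
\end{proof}

\section{Going Down}
In this section $G$ is a connected group of finite Morley rank, $Z=Z(G)$ and $R=R(G)$. The letter $H$ ranges over the finite-index subgroups of $G$; they are normal by Lemma \ref{L:res}. A statement holds for \emph{almost all} $H$ if it holds for all $H$ containing some fixed finite set.

\begin{definition}
A definable set $X\subseteq G^k$ is \emph{visible} if $X\cap H^k$ is definable in the pure group $H$ for almost all $H$.
\end{definition}

For a definable normal subgroup $N$, let $S(N)=\{x\in G:[x,G]\subseteq N\}$. Thus $S(1)=Z$ and $S(G')=G$.

\begin{lemma}\label{L:vis}
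If $X$ is a definable normal subgroup, then $[X,G]$ is visible. If $N\le G'$ is a visible normal subgroup, then $S(N)$ is visible. The subgroups $Z$ and $R$ are visible.
\end{lemma}
\begin{proof}
By Fact \ref{F:fmr}(1), $[X,G]$ is a finite product of sets $(x^{-1})^Gx$ and their inverses. If $x\in H$, its $G$-class is a finite union of $H$-classes. This gives the first assertion. Since $G$ is connected, $S(N)\cap H=\{x\in H:[x,H]\subseteq N\}$, which gives the second and covers $Z$. Finally, $R=\{h^ed:h\in H,\ d\in G'\}$ for a suitable $e$, by Lemma \ref{L:res}.
\end{proof}

Let $\cV$ be the structure on $R$ whose relations are the visible subsets of the powers of $R$. As $R\le H$ is visible, every set definable in $\cV$ is visible. The structure $\cV$ is a reduct of the one induced by $G$, so it is a connected group of finite Morley rank. Conjugation by any fixed element of $G$ is definable in $\cV$.

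\begin{definition}
Let $\Psi\ge R$ be a definable subgroup. An infinite definable subgroup $V\le G/\Psi$ is \emph{coded} if it is definably identified with a set interpretable in $\cV$, in such a way that $V\cap(H/\Psi)$ is definable in $H$ for almost all $H\ge\Psi$.
\end{definition}

The group $G/\Psi$ is abelian of finite exponent. So its characters, with values in $\mathbb{Q}/\mathbb{Z}$, have finite image, and characters of subgroups extend. We therefore have the following principle.
\begin{itemize}
\item[$(*)$] Let $V$ be coded, and let finitely many visible sets be given. There is a finite $P\subseteq V$ such that, for each character $\mu$ of $V$ vanishing on $P$, some $H$ defines $\ker\mu$ and the traces of the given sets.
\end{itemize}
The next lemma produces suitable characters. In it, $V_x$ denotes the group of points of $V$ that are algebraic over $Mx$, in a monster model.

\begin{lemma}\label{L:grid}
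Let $M$ be stable, and let $V$ be an interpretable abelian group of finite exponent. Let $\rho(a,b)$ be a definable family of subsets of $V$ of bounded finite size. Suppose that $\rho(x,y)\not\subseteq V_x+V_y$ for some $x,y$ independent over $M$. Then for every finite $P\subseteq V(M)$ there is a character $\mu$ of $V(M)$, vanishing on $P$, such that the relation $\rho(a,b)\subseteq\ker\mu$ has the independence property.
\end{lemma}
\begin{proof}
Let $J$ be the finite group generated by $\rho(x,y)$. Choose finite subgroups $J_x\le V_x$ and $J_y\le V_y$ with $J\cap(V_x+V_y)\le J_x+J_y$. Enlarge $P$ to a finite subgroup containing $J_x\cap V(M)$ and $J_y\cap V(M)$.

For $I\subseteq n\times n$, let $O_I$ be the set of characters $\mu$ of $V(M)/P$ for which there are $a_i,b_j$ in $M$ with
\[\rho(a_i,b_j)\subseteq\ker\mu\iff(i,j)\in I.\]
This is an open subset of the compact character group. By Baire's theorem it suffices to show that it is dense. So fix a finite subgroup $P\le P_1\le V(M)$ and a character $\mu_1$ of $P_1/P$.

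Take copies $(x_i,J_{x_i})$ and $(y_j,J_{y_j})$, for $i,j<n$, of $(x,J_x)$ and $(y,J_y)$, all independent over $M$. Let $J_{ij}$ be generated by $\rho(x_i,y_j)$. By stationarity, each pair $(i,j)$ gives a copy of the original configuration. Put $B=\sum_iV_{x_i}+\sum_jV_{y_j}$. This sum is direct modulo $V(M)$. So $\mu_1$ extends to a character of $B$ vanishing on all the $J_{x_i}$ and $J_{y_j}$.

Suppose that $v\in J_{ij}$ lies in the sum of $B$ and the other $J_{kl}$. Let $z$ list the $x_k$ with $k\ne i$ and the $y_l$ with $l\ne j$. Then $v=u+u'$, with $u\in\acl(Mx_iz)$ and $u'\in\acl(My_jz)$. The type $\tp(z/Mx_iy_jv)$ is finitely satisfiable in $M$. Hence $v\in V_{x_i}+V_{y_j}$, and so $v\in J_{x_i}+J_{y_j}$.

Thus the $J_{ij}$ are non-trivial and independent modulo $B$, and our character vanishes on each $J_{ij}\cap B$. We may extend it so that it vanishes on $J_{ij}$ exactly when $(i,j)\in I$. This involves only the finite group generated by $P_1$ and the $J_{ij}$. Its addition table and the sets $\rho(x_i,y_j)$ are described by a formula over $M$, so the configuration can be copied into $M$ over $P_1$. Extending the copied character to $V(M)$ gives an element of $O_I$ that extends $\mu_1$.
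\end{proof}

We first treat finite quotients that are not accounted for by the center.

\begin{lemma}\label{L:noncentral}
If $G\ne ZR$, then some $H$ has the independence property.
\end{lemma}
\begin{proof}
The group $G/ZR$ is infinite. Choose a definable connected normal $N\le G'$ of least rank such that $S(N)$ has infinite image in $G/ZR$. Then $N$ is infinite. By minimality,
\begin{equation}\label{E:min}
[S,G]=N
\end{equation}
for every definable connected normal $S\le S(N)$ with infinite image in $G/ZR$. In particular $N$ is visible.

Among the proper $\cV$-definable subgroups of $N$ that are normal in $G$, choose $N_0$ of maximal rank in $\cV$, and put $A=N/N_0$. Every proper $\cV$-definable $G$-invariant subgroup of $A$ is finite. The group $[S(N_0)^\circ,G]$ has smaller rank than $N$, so $S(N_0)$ has finite image in $G/ZR$. Put $\Psi=S(N_0)R$ and $V=S(N)\Psi/\Psi$. Then $V$ is infinite.

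We check that $V$ is coded. Choose $a_1,\dots,a_k\in G$ whose common centralizer modulo $N_0$ is $S(N_0)$, and define
\[F:S(N)\to A^k,\qquad F(x)=([x,a_i]N_0)_{i\le k}.\]
The fibers of $F$ are the cosets of $S(N_0)$. We have $[xh,a_i]=((a_i^{-1})^x)^ha_i$, and $(a_i^{-1})^x\in H$ whenever $a_i\in H$. As $S(N)$ is a finite union of cosets of $S(N)\cap H$, the image of $F$ is visible. The group $V$ is identified with the quotient of this image by the relation $F(x)\sim F(xh)$, for $h\in S(N)\cap R$. This relation is definable in $\cV$. For $H\ge\Psi$, the subset $V\cap(H/\Psi)$ is the image of $F(S(N)\cap H)$, as required. Note that $V$ is internal to $A$ in $\cV$.

\smallskip
\emph{Case 1: $A$ is not abelian.} Then $A'=A$. Apply Lemma \ref{L:asm} in $\cV$, obtaining a strongly minimal set $Y$. Over the base model, the algebraic closure of a generic element of $A$ contains a generic element of $Y$. The latter is interalgebraic with a point of a strongly minimal subset of $V$.

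Let $x,y$ be independent generic elements of $A$ over $G$, in the sense of $G$. Then $xy$ is also generic in the sense of $\cV$. So there is a $\cV$-definable family $\rho$ of bounded finite subsets of $V$ such that $\rho(xy)$ contains some $v\notin V(G)$.

Suppose that $v=u+u'$ with $u\in V_x$ and $u'\in V_y$, computed in the structure $G$. The elements $(x,u)$, $(y,u')$ and $(xy,v)$ of $A\times V$ are pairwise independent. By Fact \ref{F:fmr}(7), $(xy,v)$ is generic in a $G$-definable coset of a connected subgroup $\Lambda\le A\times V$. This subgroup has the rank of $A$ and projects onto $A$. So does $\Lambda'$, whence $\Lambda=\Lambda'\le A\times0$. Thus $v\in V(G)$, a contradiction. Lemma \ref{L:grid}, applied with $M=G$, and $(*)$ now give the required $H$.

\smallskip
\emph{Case 2: $A$ is abelian.} Let $S_1$ be the centralizer of $A$ in $S(N)$; it is visible. The elements of $S(N)$ act on $A$ as $\cV$-definable automorphisms commuting with $G$. They generate a commutative ring whose non-zero elements are surjective, hence a domain. So the abelian group $S(N)/S_1$ has finite $n$-torsion for all $n$, and its $n$-th powers have finite index. It follows that the image of $S_1$ has finite index in $V$, and \eqref{E:min} applies to $S=S_1^\circ$.

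For $a\in G$, the map $f_a:S_1\to A$ given by $f_a(x)=[x,a]N_0$ is a homomorphism. Hence $F(S_1)$ is a subgroup of $A^k$. It is $\cV$-definable by the argument above, and it maps homomorphically to $V$.

In $\cV$, the group $A$ is a finite sum of conjugates of a minimal infinite definable subgroup. Consequently, every connected definable subgroup of a power of $A$ is a sum of minimal ones and has a complement up to finite intersection. Choose a minimal $B\le F(S_1)$ with infinite image in $V$, and a coordinate projection $\mathrm{pr}$ that is non-zero on $B$. Choose a $\cV$-definable $A_2\le A$ such that $\mathrm{pr}$ induces a surjection $B\to A/A_2$ with finite kernel $B_0$.

By $(*)$, we can choose $\mu$ and $H$ such that $\mu$ kills the image of $B_0$ but not that of $B$, and $H$ defines $\ker\mu$, $B$, $A_2$ and $S_1\cap H$. Then
\[A_0=\mathrm{pr}(\{b\in B:\mu(b)=0\})+A_2\]
is a proper finite-index subgroup of $A$ that is definable in $H$.

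Assume that $H$ is NIP. The subgroups $\{x\in S_1\cap H:f_a(x)\in A_0\}$, for $a\in H$, are uniformly definable and have bounded index. By Fact \ref{F:nip}(1), their intersection $S_2$ has finite index in $S_1$. Let $A_*\le A_0$ be generated by the $f_a(S_2)$ for $a\in H$. It is $H$-invariant, because
\begin{equation}\label{E:cocycle}
f_{ab}(x)=f_b(x)+f_a(x)^b.
\end{equation}
By \eqref{E:min} and Lemma \ref{L:res}, $A$ is the sum of finitely many groups $f_a(S)$ with $a\in H$. So $A_*$ has finite index in $A$.

Some finite-index subgroup of $H$ acts trivially on $A/A_*$. On it, by \eqref{E:cocycle}, the map $a\mapsto f_a$ is a homomorphism into the finite group of homomorphisms $S_1\to A/A_*$ that kill $S_2$. Its kernel $H_2$ has finite index in $G$, and the image of $[S,H_2]$ in $A$ lies in $A_*$. But $[S,H_2]=N$ by Lemma \ref{L:res} and \eqref{E:min}. This is a contradiction.
\end{proof}

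For the remaining case we need to know that the non-central part of a group is never linear in the sense of geometric stability.

\begin{lemma}\label{L:modular}
Let $\Gamma$ be a connected group of finite Morley rank. Every locally modular strongly minimal set $Y$ is orthogonal to $\Gamma/Z(\Gamma)$.
\end{lemma}
\begin{proof}
Suppose not, and define $S(N)$ in $\Gamma$ as before. Choose a definable connected normal $N$ of least rank such that $S(N)/Z(\Gamma)$ is non-orthogonal to $Y$. Then $N\ne1$, and $N=[S,\Gamma]$ for $S=S(N)^\circ$. Let $N_0<N$ be definable, connected, normal in $\Gamma$ and of maximal rank, and put $A=N/N_0$.

By minimality, $S(N)/S(N_0)$ is non-orthogonal to $Y$. It embeds in a power $A^k$ by a map $F$ as in Lemma \ref{L:noncentral}. So $A$ is non-orthogonal to $Y$, and it is one-based by Lemma \ref{L:asm}. By Fact \ref{F:fmr}(6), $A$ is abelian and the connected group $\Gamma$ acts trivially on it.

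The maps $f_a(x)=[x,a]N_0$ therefore give a definable family of homomorphisms from the connected group $F(S)\le A^k$ to $A$, and this family is additive in $a$. It is finite by Fact \ref{F:fmr}(6), and so trivial since $\Gamma$ is connected. Hence $[S,\Gamma]\le N_0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:central}
Suppose that $G=ZR$, and put $C=Z\cap R$, written additively. If $(nZ\cap C)/nC$ is infinite for some $n$, then some $H$ has the independence property.
\end{lemma}
\begin{proof}
Let $Z_1=\{z\in Z:nz\in C\}$ and $\Psi=Z[n]R$, where $Z[n]$ is the $n$-torsion of $Z$. Multiplication by $n$ identifies $V=Z_1\Psi/\Psi$ with $(nZ\cap C)/nC$. We have $C=Z(R)$. The group $nZ\cap C$ is visible, since it contains $n(Z_1\cap H)$ with finite index. For $H\ge\Psi$, the subgroup $V\cap(H/\Psi)$ corresponds to $n(Z_1\cap H)/nC$. So $V$ is coded, and this time its addition is definable in $\cV$. We work in $M=\cV$.

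We have $R'=G'$, and $C/(C\cap R')$ embeds in the divisible group $R/R'$. So it has finite $n$-torsion, and $(C\cap R')+nC$ has finite index in $C$. Thus a finite-index subgroup of $V$ is a section of $R'$, which is internal to $R/Z(R)$ by means of commutators. Choose a strongly minimal subset $Y$ of this subgroup. By Lemma \ref{L:modular}, $Y$ is not locally modular.

The pregeometry of $Y$ over $M$ is therefore not modular. So there are a tuple $x$ and points $y,v$ from $Y$ such that $v\in\acl(Mxy)$, but
\[v\notin\acl(Mu_0y)\quad\text{for all }u_0\in Y\cap\acl(Mx).\]
In particular $y\notin\acl(Mx)$, so $x$ and $y$ are independent.

Suppose that $v=u+u'$ with $u\in V_x$ and $u'\in V_y$. Then $u$ is interalgebraic over $My$ with the point $v$ of $Y$. Since $\tp(y/Mu)$ is finitely satisfiable in $M$, the element $u$ is interalgebraic over $M$ with some $u_0\in Y$. Then $u_0\in\acl(Mx)$ and $v\in\acl(Mu_0y)$, a contradiction. Hence $v\notin V_x+V_y$. Apply Lemma \ref{L:grid} to a formula algebraizing $v$ over $Mxy$, and then apply $(*)$.
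\end{proof}

\begin{proposition}\label{P:down}
If $G=RA$ with $A$ central and $R\cap A$ finite, then every finite-index subgroup of $G$ has finite Morley rank. Otherwise some finite-index subgroup of $G$ has the independence property.
\end{proposition}
\begin{proof}
In the first case $A$ has finite exponent, and $H$ is a quotient of $R\times(A\cap H)$ by a finite subgroup. Both factors have finite Morley rank, so $H$ does too.

Conversely, suppose that every $H$ is NIP. By Lemma \ref{L:noncentral}, $G=ZR$. Put $C=Z\cap R$. The group $Z/C\cong G/R$ has finite exponent, so it is a direct sum of cyclic groups $\langle z_i+C\rangle$ whose orders $n_i$ are bounded. By Lemma \ref{L:central}, each $(n_iZ\cap C)/n_iC$ is finite. By Fact \ref{F:fmr}(2), each coset of $n_iC$ in $C$ contains a torsion element. After changing the $z_i$ by elements of $C$, all the $n_iz_i$ therefore lie in one finite subgroup $C_0\le C$. The subgroup $A$ generated by the $z_i$ satisfies $G=RA$ and $R\cap A\le C_0$.
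\end{proof}

This proves Theorem \ref{T:fmr}, and we can now conclude.

\begin{proof}[Proof of Theorem \ref{T:alg}]
Part (1) and the implication (c)$\Rightarrow$(a) are Proposition \ref{P:up}, and (a)$\Rightarrow$(b) is immediate. Suppose that (c) fails. If $\Ga$ is a quotient of $G/Z$, then $G\ne ZR$, and Lemma \ref{L:noncentral} gives a finite-index subgroup with the independence property. Otherwise Proposition \ref{P:shear} gives a finite extension that interprets the random graph. In either case (b) fails.
\end{proof}

Torsion-free hyperbolic groups are stable \cite{Sela}, but neither our methods nor those of \cite{HS} apply to finitely generated groups of this kind.

\begin{question}
Is there a finitely generated stable group that is commensurable with an unstable group?
\end{question}

\end{document}
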